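\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\pp}{\mathbb P}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{{\small\bf CONCENTRATION FOR RANK-BASED BROWNIAN PARTICLES\\ BY MAXIMAL INEQUALITIES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two concentration theorems of Pal and Shkolnikov for Brownian particles with rank-dependent drifts. The first concerns the slope of the capital distribution curve in the Atlas model. We deduce it from one supermartingale, a discounted sum of exponentials of the particles. The second concerns the gaps and collision local times of an infinite system. We deduce it from a union bound and Tanaka's formula. No transportation inequality, Skorokhod map, coupling or change of measure is used. Both conclusions are strengthened: the first bound improves as more ranks enter the regression, and in the second the stretched exponential tails become Gaussian.
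\end{abstract}

\section{Introduction}

Let $I$ be $\{1,\dots,K\}$ or $\nn$, let $\delta_j$, $j\in I$ be real numbers, and let $W_k$, $k\in I$ be independent standard Brownian motions. This note is about the particle system
\begin{equation}\label{sde}
dX_k(t)=\sum_{j\in I}\delta_j\,1_{\{X_k(t)=X_{(j)}(t)\}}\,dt+dW_k(t),\qquad k\in I,
\end{equation}
where $X_{(1)}(t)\le X_{(2)}(t)\le\dots$ lists the positions from the bottom up. When $I=\nn$, it is part of the definition of a solution that such a list exists at all times. In the settings below a weak solution exists and is unique in law \cite{PP,Sh}. Our arguments apply to any weak solution, on a filtered space satisfying the usual conditions.

These systems serve as models of equity markets; see Fernholz \cite{F} and Banner, Fernholz and Karatzas \cite{BFK}. Concentration estimates for them were obtained by Pal \cite{P} and by Pal and Shkolnikov \cite{PS}. The two main theorems of \cite{PS} rest on a transportation cost inequality for Brownian motion, a bound on the Lipschitz constant of a Skorokhod map, and localization arguments.

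The closest later work, and the shortest route to such estimates that we know of, is that of Pal and Sarantsev \cite{PSa}. They prove a dimension-free transportation inequality for the ranked particles. To do so they view the ranked system as a reflected Brownian motion in a convex wedge, represent each absolutely continuous law by a Girsanov drift, couple two strong solutions of the reflected equation, and reach the infinite system by a weak limit. Marton's argument \cite{M} then yields concentration. Their theorem is stated for the positions and not for the local times. See also \cite{BMT} for transportation inequalities under measurable drifts.

Our observation is that both theorems of \cite{PS} follow from a bound on how far the particles move from their \emph{initial configuration}. Such a bound requires only textbook stochastic calculus.

\bigskip

We begin with the finite system. The market weights are
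\[
\mu_i(t)=\frac{e^{X_{(K-i+1)}(t)}}{\sum_{j=1}^K e^{X_{(j)}(t)}},\qquad i=1,\dots,K,
\]
and the graph of $\log\mu_i(t)$ against $\log i$ is the capital distribution curve. A least squares fit to its first $J$ points, by a line through the first of them, has slope $-\alpha(t)$, where
\begin{equation}\label{alpha}
\alpha(t)=\frac{\sum_{i=2}^J(\log i)\,\big(\log\mu_1(t)-\log\mu_i(t)\big)}{\sum_{i=2}^J(\log i)^2}.
\end{equation}
As in \cite{PS}, put
\[
C_\alpha(J)=J^3\left(\frac{\sum_{i=1}^{J-1}\log(J!/i!)}{\sum_{i=2}^J(\log i)^2}\right)^2.
\]

\begin{theorem}\label{thm:slope}
Let $K\ge3$ and $2\le J\le K$. Take $\delta_1=\delta>0$ and $\delta_2=\dots=\delta_K=0$ (the Atlas model), and suppose that
\[
X_{(K)}(0)-X_{(K-i+1)}(0)=\frac K\delta\log i,\qquad i=2,\dots,K.
\]
Set $\overline\alpha=\sup_{0\le t\le\delta^{-2}K}\alpha(t)$ and $m_\alpha=K/\delta$. Then $\pp(\overline\alpha<m_\alpha)=0$, and for every $r>0$,
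\begin{equation}\label{slope1}
\pp\big(\overline\alpha>m_\alpha+r\sqrt K\big)\le2\exp\Big(-\frac{r^2\delta^2}{4\,C_\alpha(J)}\Big).
\end{equation}
The same probability is also at most $2\exp\big(-r^2\delta^2(\log J)/150\big)$.
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{PS}. That theorem assumes $J<K/15$ and large $K$ and $r$. It gives \eqref{slope1} with an absolute constant in place of $4$, for a non-explicit $m_\alpha$ satisfying $\pp(\overline\alpha<m_\alpha)\le\frac12+17\sqrt Ke^{-K/500}$. Any median of $\overline\alpha$ is at least $K/\delta$, so our upper tail bounds also hold with $m_\alpha$ replaced by a median. Since $C_\alpha(J)$ is of order $J^5/(\log J)^2$, the last bound of the theorem is much stronger than \eqref{slope1} for large $J$.
\end{remark}

\bigskip

Now let $I=\nn$ and suppose that $\delta_j=\delta_M$ for all $j\ge M$. Fix $n\ge2$ and $T>0$, and write $N=\max(n,M)$ and $\Delta=\max_j|\delta_j-\delta_M|$.

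\begin{assumption}\label{ass}
The initial positions are deterministic, $X_1(0)\le X_2(0)\le\dots$, and there is a $c>0$ with $X_k(0)-X_N(0)\ge c(k-N)$ for all $k\ge N$.
\end{assumption}

Let $\xi_i=X_{(i+1)}-X_{(i)}$ be the $i$-th gap and let $L_i$ be its local time at zero. We regard $\xi=(\xi_1,\dots,\xi_{n-1})$ and $L=(L_1,\dots,L_{n-1})$ as random elements of $C([0,T],\rr^{n-1})$, with the norm
\[
\norm{f}_{T,2}=\Big(\frac1{n-1}\sum_{i=1}^{n-1}\sup_{0\le t\le T}f_i(t)^2\Big)^{1/2}.
\]
For a subset $A$ of a normed space, $A_r$ denotes the set of points at distance at most $r$ from $A$.

\begin{theorem}\label{thm:inf}
Let Assumption \ref{ass} hold and put $\Gamma=3N+6\sqrt T/c$. Let $A$ and $B$ be measurable sets with $\pp(L\in A)\ge\frac12$ and $\pp(\xi\in B)\ge\frac12$. Then for every $r>0$,
\begin{align}
\pp(L\notin A_r)&\le\Gamma\exp\Big(-\frac1{2T}\Big(\frac r{8n}-\Delta T\Big)_+^2\Big),\label{infA}\\
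\pp(\xi\notin B_r)&\le\Gamma\exp\Big(-\frac1{2T}\Big(\frac r4-\Delta T\Big)_+^2\Big).\label{infB}
\end{align}
In particular, there are constants $C_3,C_4$, depending only on $c,\Delta,M,n,T$, such that for every $r>0$,
\begin{equation}\label{infPS}
\begin{split}
\pp(L\notin A_r)&\le C_3\exp\Big(-r^{4/7}\,\frac{(n-1)^{2/7}c^{10/7}}{14\,T}\Big),\\
\pp(\xi\notin B_r)&\le C_4\exp\Big(-r^{4/7}\,\frac{(n-1)^{2/7}c^{10/7}}{25\,T}\Big).
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
The inequalities \eqref{infPS} are Theorem 1.3 of \cite{PS}. There $r$ must exceed a threshold, and the constants may also depend on $\pp(L\in A)$ and $\pp(\xi\in B)$. Random initial positions are discussed at the end of Section \ref{sec:inf}. As in \cite{PS}, our constants depend on $n$. We do not recover the dimension-free transportation inequality of \cite{PSa}, nor the Lipschitz bound of \cite{PS} for the Skorokhod map, and we need neither.
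\end{remark}

The individual devices below are familiar. Union bounds over the named particles appear in \cite{PP,PS,ST}. Bounding a maximum by a sum of exponentials is a classical trick, and the sum we use is an unnormalized form of the one behind Fernholz's measure of diversity \cite{F}. Lemma \ref{lem:loc} is a one-sided version of the identity obtained by adding up the equations for the ranked particles \cite{BFK,BG,S}. What is new here, as far as we know, is that these devices suffice for both theorems.

\bigskip

Section \ref{sec:prelim} collects the standard facts we use and proves two short lemmas. Theorem \ref{thm:slope} is proved in Section \ref{sec:slope}, which uses neither lemma, and Theorem \ref{thm:inf} in Section \ref{sec:inf}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some facts about tails and concentration}

We use the following standard results; see \cite[Chapters II, IV and VI]{RY}.

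\medskip
\noindent\emph{Maximal inequality.} Let $Z\ge0$ be a continuous local martingale minus a continuous non-decreasing adapted process started at zero, and let $Z(0)$ be deterministic. Then
\begin{equation}\label{ville}
\pp\Big(\sup_{t\ge0}Z(t)\ge x\Big)\le Z(0)/x,\qquad x>0.
\end{equation}

\noindent\emph{Bernstein's inequality.} If $\beta$ is a continuous local martingale with $\beta(0)=0$ and $\langle\beta\rangle(T)\le s$ for a constant $s>0$, then
\begin{equation}\label{bern}
\pp\Big(\sup_{0\le t\le T}\beta(t)>u\Big)\le e^{-u^2/(2s)},\qquad u>0.
\end{equation}

\noindent\emph{Ties are negligible.} Suppose that $dX_k=b_k\,dt+dW_k$ for each $k$. For $k\ne l$ the process $X_k-X_l$ has quadratic variation $2t$. By the occupation times formula, its zero set is almost surely Lebesgue-null. In particular, in \eqref{sde} each rank is held by exactly one particle at almost every time.

\medskip
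The next lemma is folklore. It turns a tail bound around any fixed point into a concentration statement.

\begin{lemma}\label{lem:ball}
Let $Z$ be a random element of a separable normed space, let $z$ be a point of that space, and suppose that $\pp(Z\in A)\ge\frac12$. Then $\pp(Z\notin A_r)\le\pp(\norm{Z-z}>r/2)$ for all $r>0$.
\end{lemma}

\begin{proof}
If the closed ball of radius $r/2$ about $z$ meets $A$, then it lies in $A_r$, and the claim follows. If it misses $A$, then $\pp(\norm{Z-z}>r/2)\ge\pp(Z\in A)\ge\frac12\ge\pp(Z\notin A_r)$.
\end{proof}

\subsection{Local times and sums of the lowest particles}

We normalize local times as in \cite{PS}: the local time at zero of a non-negative continuous semimartingale $\zeta$ is
\begin{equation}\label{ltdef}
\int_0^t1_{\{\zeta(s)=0\}}\,d\zeta(s).
\end{equation}
This is a non-decreasing process, equal to half of the local time in \cite{RY}. Using the other convention would only replace $8n$ by $16n$ in \eqref{infA}.

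\begin{lemma}\label{lem:loc}
Let $dX_k=b_k\,dt+dW_k$ for $k=1,\dots,R$, where the $b_k$ are progressively measurable and $|b_k|\le\Delta$. Let $S_i$ be the sum of the $i$ lowest of these $R$ processes. For each $1\le i<R$, their $i$-th gap $\xi_i$ is a continuous semimartingale, and its local time satisfies
\[
L_i(T)\le2\big(\beta_i(T)+i\Delta T+S_i(0)-S_i(T)\big),
\]
where $\beta_i$ is a continuous martingale with $\beta_i(0)=0$ and $\langle\beta_i\rangle(t)=it$.
\end{lemma}

\begin{proof}
For continuous semimartingales $U$ and $U'$, Tanaka's formula gives
\[
d\min(U,U')=1_{\{U\le U'\}}\,dU+1_{\{U>U'\}}\,dU'-d\Lambda
\]
with $\Lambda$ continuous and non-decreasing. By induction, the differential of the minimum of a finite list of continuous semimartingales is the differential of the first one attaining the minimum, less that of a continuous non-decreasing process.

Now $S_i$ is the minimum of $\sum_{k\in H}X_k$ over the $i$-element subsets $H$ of $\{1,\dots,R\}$. List these subsets in a fixed order and let $H_i(t)$ be the first minimizer. Then
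\[
S_i(t)=S_i(0)+V_i(t)-\Lambda_i(t),\qquad V_i(t)=\sum_{k=1}^R\int_0^t1_{\{k\in H_i(s)\}}\,dX_k(s),
\]
where $\Lambda_i$ is continuous and non-decreasing and $\Lambda_i(0)=0$. The martingale part $\beta_i$ of $V_i$ has quadratic variation $it$, and $V_i(T)\le\beta_i(T)+i\Delta T$.

With the convention $S_0=V_0=\Lambda_0=0$, we have $\xi_i=S_{i+1}-2S_i+S_{i-1}$. The set $\{t:\xi_i(t)=0\}$ is Lebesgue-null, so its indicator integrates to zero against every $dV_j$. Hence, by \eqref{ltdef},
\begin{align*}
L_i(T)&=\int_0^T1_{\{\xi_i=0\}}\,\big(2\,d\Lambda_i-d\Lambda_{i+1}-d\Lambda_{i-1}\big)\\
&\le2\Lambda_i(T)=2\big(V_i(T)+S_i(0)-S_i(T)\big).\qedhere
\end{align*}
\end{proof}

\section{Concentration of the slope of the capital distribution curve}\label{sec:slope}

In this section $T=\delta^{-2}K$. We shift and rename the particles so that $X_k(0)=x_k:=-\frac K\delta\log k$, and we write $Y_i=X_{(K-i+1)}$ for the $i$-th highest position. Put
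\[
w_i=\frac{\log i}{\sum_{j=2}^J(\log j)^2},\qquad a=\sum_{i=2}^Jw_i=\frac{\log J!}{\sum_{j=2}^J(\log j)^2}.
\]
By \eqref{alpha} we have $\alpha=\sum_{i=2}^Jw_i(Y_1-Y_i)$. Therefore $\alpha(0)=K/\delta=m_\alpha$, and
\begin{equation}\label{incr}
\alpha(t)-m_\alpha=\sum_{i=2}^Jw_i\,\big(Y_1(t)+x_i-Y_i(t)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
The first claim holds because $\overline\alpha\ge\alpha(0)$. For the others we fix $v>0$, bound $Y_1$ from above (Step 1), bound $Y_2,\dots,Y_J$ from below (Step 2), and insert the results into \eqref{incr} (Step 3).

\medskip
\noindent\emph{Step 1.} We claim that
\begin{equation}\label{top}
\pp\Big(\sup_{0\le t\le T}Y_1(t)>\tfrac32v\Big)\le2e^{-v^2/(2T)}.
\end{equation}
If $v<2/\delta$, then $v^2/(2T)<2/K<\log2$ and there is nothing to prove. So let $v\ge2/\delta$, and set
\[
\lambda=v/T,\qquad Z(t)=\sum_{k=1}^Ke^{\lambda X_k(t)}.
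\]
By It\^o's formula,
\[
dZ=\lambda\sum_{k=1}^Ke^{\lambda X_k}\,dW_k+\Big(\frac{\lambda^2}2Z+\lambda\delta\,e^{\lambda X_{(1)}}\Big)dt.
\]
The particle that is pushed contributes the smallest of the $K$ terms of $Z$, so $e^{\lambda X_{(1)}}\le Z/K$. Also $\lambda=v\delta^2/K\ge2\delta/K$. The drift of $Z$ is therefore at most $\lambda^2Z$, and \eqref{ville} applies to $e^{-\lambda^2t}Z(t)$. Its initial value is
\[
Z(0)=\sum_{k=1}^Kk^{-v\delta}\le\sum_{k=1}^\infty k^{-2}<2.
\]
If $Y_1(t)>\frac32v$ for some $t\le T$, then $e^{-\lambda^2t}Z(t)\ge e^{3\lambda v/2-\lambda^2T}=e^{v^2/(2T)}$. This proves \eqref{top}.

\medskip
\noindent\emph{Step 2.} By \eqref{bern}, outside an event of probability at most $Je^{-v^2/(2T)}$, all of $W_1,\dots,W_J$ stay at or above $-v$ on $[0,T]$. The drifts are non-negative, so in that case
\[
X_k(t)\ge x_k-v\ge x_i-v\qquad\text{for }k\le i\le J,\ t\le T.
\]
Thus at least $i$ particles lie at or above $x_i-v$, which means that $Y_i(t)\ge x_i-v$.

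\medskip
\noindent\emph{Step 3.} By \eqref{incr} and the first two steps, $\overline\alpha\le m_\alpha+\frac52av$ outside an event of probability at most $(J+2)e^{-v^2/(2T)}$. Choosing $v=2r\sqrt K/(5a)$ gives
\[
p:=\pp\big(\overline\alpha>m_\alpha+r\sqrt K\big)\le(J+2)\exp\Big(-\frac{2r^2\delta^2}{25a^2}\Big).
\]
Let $q=\log_2(J+2)\ge1$. Since $p\le1$,
\begin{equation}\label{final}
p\le p^{1/q}\le2\exp\Big(-\frac{2r^2\delta^2}{25a^2q}\Big).
\end{equation}

It remains to compare constants. The sum $\sum_{i=1}^{J-1}\log(J!/i!)$ is at least its first term $\log J!$, and $q\le J\le J^3/4$. So $a^2q\le C_\alpha(J)/4$, and \eqref{final} gives \eqref{slope1}. For the last bound, the Cauchy--Schwarz inequality and $(J!)^2\ge J^J$ give $a\le J/\log J!\le2/\log J$, while $q\le\log_2(J^2)\le3\log J$. So $a^2q\le12/\log J$, and \eqref{final} gives that bound as well.
\end{proof}

\section{The system with infinitely many particles}\label{sec:inf}

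Subtracting $\delta_Mt$ from every particle changes neither $\xi$ nor $L$. We may therefore assume that $dX_k=b_k\,dt+dW_k$ with $|b_k|\le\Delta$, and we will use nothing else about the drifts. Fix $u>0$, put $\rho=u+\Delta T$, and consider the event
\[
G=\Big\{|W_k(t)|\le u+\frac c2(k-N)_+\ \text{ for all }k\in\nn,\ t\le T\Big\}.
\]
By \eqref{bern} and the inequality $(u+y)^2\ge u^2+y^2$ for $y\ge0$,
\begin{equation}\label{G}
\pp(G^c)\le2e^{-u^2/(2T)}\Big(N+\int_0^\infty e^{-c^2x^2/(8T)}\,dx\Big)\le(\Gamma-N)\,e^{-u^2/(2T)}.
\end{equation}

\begin{lemma}\label{lem:trap}
Let $R=N+\lceil4\rho/c\rceil$. On the event $G$, the following hold for all $t\le T$ and $j\le n$.
\begin{enumerate}
\item[(a)] $|X_{(j)}(t)-X_j(0)|\le\rho$.
\item[(b)] $X_{(j)}(t)$ is the $j$-th lowest of $X_1(t),\dots,X_R(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $G$ we have $|X_k(t)-X_k(0)|\le\rho+\frac c2(k-N)_+$ for every $k$. Assumption \ref{ass} gives $X_k(0)\le X_j(0)$ for $k\le j$, and $X_k(0)\ge X_j(0)+c(k-N)_+$ for $k\ge j$. Hence
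\begin{align*}
X_k(t)&\le X_j(0)+\rho&&\text{for }k\le j,\\
X_k(t)&\ge X_j(0)-\rho+\tfrac c2(k-N)_+&&\text{for }k\ge j.
\end{align*}
So at least $j$ particles lie at or below $X_j(0)+\rho$, and at most $j-1$ lie strictly below $X_j(0)-\rho$. This is (a). Taking $j=n$ in the two inequalities shows that each particle with index $k>R$ lies strictly above $X_n(0)+\rho$, and hence above all of $X_1(t),\dots,X_n(t)$. This gives (b).
\end{proof}

\begin{prop}\label{prop:tail}
For every $u>0$, outside an event of probability at most $\Gamma e^{-u^2/(2T)}$, we have
\[
\norm{\xi-\xi(0)}_{T,2}\le2(u+\Delta T)\qquad\text{and}\qquad\norm{L}_{T,2}\le4n(u+\Delta T).
\]
\end{prop}

\begin{proof}
The first inequality holds on $G$ by Lemma \ref{lem:trap}(a).

For the second, apply Lemma \ref{lem:loc} to $X_1,\dots,X_R$. The first $n-1$ gaps of this finite family agree with $\xi$ up to the stopping time at which they first differ. By \eqref{ltdef}, so do the corresponding local times. On $G$ that stopping time is at least $T$, by Lemma \ref{lem:trap}(b), and $S_i(0)-S_i(T)\le i\rho$ for $i<n$, by Lemma \ref{lem:trap}(a). Thus, almost surely on $G$,
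\[
L_i(T)\le2\big(\beta_i(T)+i\Delta T+i\rho\big),\qquad i=1,\dots,n-1.
\]
By \eqref{bern}, $\pp(\beta_i(T)>iu)\le e^{-iu^2/(2T)}\le e^{-u^2/(2T)}$. Discard these $n-1\le N$ events together with $G^c$. By \eqref{G} their total probability is at most $\Gamma e^{-u^2/(2T)}$. On what remains, $0\le L_i(t)\le L_i(T)\le4i\rho$ for all $i<n$ and $t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Apply Lemma \ref{lem:ball} to $L$ with $z=0$, and to $\xi$ with $z$ the constant path $\xi(0)$. Proposition \ref{prop:tail}, with $u=r/(8n)-\Delta T$ and $u=r/4-\Delta T$ respectively, then gives \eqref{infA} and \eqref{infB}. When $u\le0$ these bounds are trivial, since $\Gamma\ge1$. Finally, for any $\kappa,\gamma>0$ the function
\[
r\mapsto\kappa r^{4/7}-\frac1{2T}(\gamma r-\Delta T)_+^2
\]
is bounded above on $(0,\infty)$, so \eqref{infPS} follows.
\end{proof}

\begin{remark}
In \cite{PS} the infinite system is introduced with deterministic initial positions, while the inequalities of Assumption \ref{ass} are phrased as holding almost surely. Our proof of Proposition \ref{prop:tail} applies without change to random initial positions satisfying those inequalities with a deterministic $c$. In that generality \eqref{infA} holds as stated, and \eqref{infB} holds with $\xi-\xi(0)$ in place of $\xi$.

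For the uncentered gaps some restriction on the initial law is necessary. Take $n=2$, $M=1$, $X_k(0)=c(k-2)$ for $k\ge2$, and $X_1(0)=-\eta$, where $\pp(\eta>x)=1/(1+x)$ for $x\ge0$. The set $B=\{h:h(0)\le2\}$ has $\pp(\xi\in B)=2/3$, but $\pp(\xi\notin B_r)\ge1/(3+r)$.
\end{remark}

\end{document}
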